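\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{{\bf\emph{#1}}}
\DeclareMathOperator{\El}{ell}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Inscribed ellipsoids and Lifshitz exponents at degenerate band edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

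\begin{document}

\begin{abstract}
At a spectral edge, the integrated density of states of a periodic operator vanishes like a power $E^\beta$, up to logarithms, while that of a random perturbation is exponentially small. For an arbitrary band edge in any dimension $d\geq2$, we prove that the lower and upper Lifshitz exponents $\alpha_\pm$ of the random operator satisfy
\[
\beta\leq\frac{\beta+\kappa}{2}\leq\alpha_-\leq\alpha_+\leq\kappa\leq\min\left\{\frac{2\beta+d}{4},\frac{(d+1)\beta}{2}\right\},
\]
where $E^\kappa$ is the order of the volume of the largest ellipsoid of quasimomenta of energy at most $E$. The outer bounds are attained by lattice operators. The proof rests on two uniform theorems about subanalytic families: a square root law for inscribed ellipsoids and a refinement of Bernstein's inequality.
\end{abstract}

\maketitle

\section*{Introduction}

The integrated density of states is one of the basic invariants of an ergodic Schr\"odinger operator, and its behavior at the edges of the spectrum distinguishes ordered media from disordered ones. For a periodic operator, the number of states per unit volume within distance $E$ of an edge is roughly $E^\beta$, where $\beta$ is called the van Hove exponent. Lifshitz predicted that under a random perturbation this number becomes roughly $\exp(-E^{-\alpha})$. At the bottom of the spectrum of a Schr\"odinger operator on $\RR^d$ one has $\alpha=\beta=d/2$; see Donsker and Varadhan \cite{DV} and Kirsch and Simon \cite{KS}.

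This paper concerns edges at which the band function may have degenerate, nonisolated or multiple minima. Klopp \cite{K} proved that at an internal edge the Lifshitz exponent is $d/2$ if and only if the van Hove exponent is $d/2$. This raises the question of how the two exponents are related when $\beta<d/2$. In dimension two, Klopp and Wolff \cite{KW} proved that Lifshitz behavior occurs at every open band edge, and they computed the exponent from the Floquet eigenvalues. In higher dimensions, Seelmann and T\"aufer \cite{ST} obtained localization at band edges with no hypothesis on the Floquet eigenvalues, by a method that bypasses the exponent. We know of no published result that gives the possible size of $\alpha$ in terms of $\beta$ when $d\geq3$.

We answer this question in every dimension; see Theorem \ref{thm:main}. The Lifshitz exponents lie between $\beta$ and an explicit piecewise linear function of $\beta$, and lattice examples show that no smaller concave function can serve as the upper bound. In particular, Klopp's criterion has a stable form with best possible constants: the defect $d/2-\alpha$ always lies between one half of the defect $d/2-\beta$ and the whole of it.

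The same theorem locates the exponents of each individual operator within a factor of less than two, whatever the dimension. The relevant invariant is the volume of the largest ellipsoid in the set of quasimomenta of low energy. The idea that the exponent should be read from the shape of this set through the uncertainty principle goes back to \cite{KW}. Their description uses Newton polygons. We use only that the low energy sets, together with all their affine images, form a single subanalytic family. This allows us to rescale repeatedly with uniform constants, both to grow large ellipsoids and to apply the decoupling theorems of Bourgain and Demeter \cite{BD1,BD2}. For degenerate surfaces in $\RR^3$, decoupling was developed by Li and Yang \cite{LY} and by Guth, Maldague and Oh \cite{GMO}, and it was applied to $L^2$ restriction estimates by Li \cite{Li}.

We do not prove that $\alpha_-=\alpha_+$ in general, although we expect both numbers to equal the ellipsoid exponent $\kappa$. The remaining gap comes from the loss in $\ell^2$ decoupling for indefinite quadrics, which in dimension at least four cannot be removed by any fixed family of flat boxes \cite{GMO}.

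\section{The Main Results}\label{s:main}

This section states the theorem on Lifshitz exponents and the two theorems on subanalytic sets that support it. We first set up the notation and the operators.

\begin{notation}
Fix $d\geq2$. Write $|S|$ for the Lebesgue measure of $S$ and $B_r$ for the closed ball of radius $r$ about the origin. An \df{ellipsoid} is the image of $B_1$ under an invertible affine map of $\RR^d$, and a \df{box} is such an image of $I=[-1,1]^d$. The concentric double of a box $\tau$ is denoted by $2\tau$. Let $\El(S)$ be the supremum of the volumes of the ellipsoids contained in $S$.

The word ``subanalytic'' means globally subanalytic, and a \df{subanalytic family} is the family of fibers of one subanalytic set. The letters $c$ and $C$ denote positive constants whose values may change from line to line.
\end{notation}

We consider random operators
\[
H_\omega=H_0+V_\omega,\qquad V_\omega=\sum_{\gamma\in\ZZ^d}\omega_\gamma v_\gamma,\qquad v_\gamma=v(\cdot-\gamma),
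\]
of two kinds. In the \df{continuous model}, $H_0=-\Delta+W$ on $L^2(\RR^d)$, where $W$ is real, bounded and $\ZZ^d$-periodic. The function $v\geq0$ is bounded, compactly supported, and bounded below by a positive constant on some ball. In the \df{lattice model}, $H_0$ is a convolution operator on $\ell^2(\ZZ^d)$ whose symbol is a nonconstant real trigonometric polynomial with minimum $0$, and $v$ is the indicator function of the origin. We assume the following.
\begin{enumerate}
\item[(H1)] The $\omega_\gamma$ are independent and identically distributed in $[0,1]$, with $\EE\,\omega_0>0$. For each $\eps>0$ we have $\PP(\omega_0\leq E)\geq\exp(-E^{-\eps})$ for all small $E>0$.
\item[(H2)] We have $0\in\spec H_0$, and there exists $g>0$ such that $(-g,0)$ is disjoint from the spectrum of $H_0+t\sum_\gamma v_\gamma$ for all $t\in[0,1]$.
\end{enumerate}
Thus $0$ is the lower edge of a band, and the perturbation does not close the gap beneath it. In the lattice model (H2) is automatic.

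Let $\chi_\gamma$ be the indicator function of $\gamma+[0,1)^d$, and define
\[
\N(E)=\EE\,\tr\left(\chi_0\,1_{[0,E]}(H_\omega)\,\chi_0\right).
\]
The \df{lower and upper Lifshitz exponents} are
\[
\alpha_-=\liminf_{E\to0^+}\frac{\log|\log\N(E)|}{|\log E|},\qquad
\alpha_+=\limsup_{E\to0^+}\frac{\log|\log\N(E)|}{|\log E|}.
\]

For $\theta\in\RR^d$, let $H_0(\theta)$ be the Floquet fiber of $H_0$. This is $(-i\nabla+\theta)^2+W$ on $L^2(\RR^d/\ZZ^d)$ in the continuous model, and the value of the symbol in the lattice model. Put
\[
h(\theta)=\min\left(\spec H_0(\theta)\cap[0,\infty)\right),\qquad
\Omega_E=\{\theta\in[-4,4]^d:h(\theta)\leq E\}.
\]
The function $h$ is $2\pi\ZZ^d$-periodic. We shall see in Section \ref{s:edge} that there are positive rational numbers $\beta$ and $\kappa$ and an integer $j\geq0$ such that
\begin{equation}\label{eq:exponents}
|\Omega_E|\asymp E^\beta|\log E|^j\quad\text{and}\quad\El(\Omega_E)\asymp E^\kappa\qquad\text{as }E\to0^+.
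\end{equation}
We call $\beta$ the \df{van Hove exponent} and $\kappa$ the \df{ellipsoid exponent}. The number of states of $H_0$ per unit volume in $[0,E]$ is comparable to $|\Omega_E|$, so $\beta$ has the meaning given to it in the Introduction.

\begin{theorem}[Lifshitz Exponents at an Arbitrary Band Edge]\label{thm:main}
In both models,
\[
\beta\leq\frac{\beta+\kappa}{2}\leq\alpha_-\leq\alpha_+\leq\kappa\leq\min\left\{\frac{2\beta+d}{4},\frac{(d+1)\beta}{2}\right\}.
\]
For each $\beta\in\{\frac12,1,\ldots,\frac d2\}\cup\{\frac1{2m}:m\geq1\}$ there is a lattice model for which $\alpha_-$ and $\alpha_+$ both equal the minimum on the right. For each $\beta\in\{\frac d{2m}:m\geq1\}$ there is one for which they both equal $\beta$.
\end{theorem}

The last inequality comes from the following geometric fact. In its simplest case, it says that a set of volume $V$ and bounded complexity that is a union of unit balls contains an ellipsoid of volume nearly $\sqrt V$.

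\begin{theorem}[The Square Root Law for Inscribed Ellipsoids]\label{thm:sqrt}
Let $\F$ be a subanalytic family of compact subsets of $\RR^d$, and let $0<\eps<1/2$. There exists $c>0$ such that if $S\in\F$, $Z$ is measurable, $G$ is an ellipsoid centered at $0$, and $Z+G\subset S$, then
\[
\El(S)\geq c\,|Z|^{1/2-\eps}|G|^{1/2+\eps}.
\]
\end{theorem}

For a bounded measurable set $S\subset\RR^d$ and $p\in(2,\infty)$, let the \df{Bernstein constant} $\Lambda_p(S)$ be the least $\Lambda\geq0$ such that
\[
\|f\|_p\leq\Lambda^{1/2-1/p}\|f\|_2
\]
for all $f\in L^2(\RR^d)$ whose Fourier transform vanishes off $S$. Bernstein's inequality says that $\Lambda_p(S)\leq|S|$, and bump functions show that $\Lambda_p(S)\geq c\El(S)$. For subanalytic sets, $|S|$ can essentially be replaced by the geometric mean of these two quantities.

\begin{theorem}[Bernstein's Inequality for Subanalytic Sets]\label{thm:bernstein}
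Let $\F$ be a subanalytic family of subsets of a fixed bounded subset of $\RR^d$, let $p=2(d+1)/(d-1)$, and let $0<\eps<1/2$. There exists $C$ such that for all $S\in\F$,
\[
\Lambda_p(S)\leq C\,|S|^{1/2}\El(S)^{1/2-\eps}.
\]
\end{theorem}

The paper is organized as follows. Section \ref{s:tools} collects the facts on subanalytic families that we need, and Section \ref{s:cor} gives two corollaries of Theorem \ref{thm:main}. Sections \ref{s:sqrt} and \ref{s:bernstein} prove Theorems \ref{thm:sqrt} and \ref{thm:bernstein}. Section \ref{s:edge} bounds $\N(E)$ from below using ellipsoids and from above using Bernstein constants. Section \ref{s:proof} deduces the inequalities of Theorem \ref{thm:main}, and Section \ref{s:examples} constructs the extremal examples.

\section{Subanalytic Families}\label{s:tools}

This section records four lemmas. We use freely $C^n$ cell decomposition with parameters, definable choice, and the fact that the frontier $\overline A\setminus A$ of a nonempty definable set $A$ has smaller dimension than $A$; see \cite{vdD}.

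\begin{lemma}\label{lem:cover}
Let $\F$ be a subanalytic family of subsets of a fixed bounded subset of $\RR^n$. There exists $C$ such that the following hold for all $S\in\F$ and $0<r\leq1$.
\begin{enumerate}
\item If $\dim S\leq k$, then $S$ is covered by $Cr^{-k}$ balls of radius $r$.
\item We have $|S+B_r|\leq|S|+Cr$ and $|\{\xi:\xi+B_r\subset S\}|\geq|S|-Cr$.
\end{enumerate}
In particular, if $|S|>0$, then $S$ contains a ball of radius $c|S|$.
\end{lemma}

\begin{proof}
Statement 1 is the standard entropy bound for tame sets \cite{YC}. Statement 2 follows by applying it to the boundary of $S$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Consider a uniformly bounded subanalytic family of maps $B_1\to\RR^n$ and an integer $N$. There exist $c$ and $C$ such that each map in the family has $C^N$ norm at most $C$ on some ball of radius $c$.
\end{lemma}

\begin{proof}
Each map is $C^N$ off a closed nowhere dense subanalytic set, which we discard. Let $u$ be a derivative of order less than $N$ of one of its components. On each line parallel to a coordinate axis, the set $\{|u|\leq M\}$ splits into a bounded number of points and intervals on which $u$ is monotone. Hence $\int_{\{|u|\leq M\}}|\partial_iu|\leq CM$. By Chebyshev's inequality and induction on the order, all derivatives of order at most $N$ are bounded by a constant on a set of measure at least $|B_1|/2$. These sets form a subanalytic family, so Lemma \ref{lem:cover} supplies the ball.
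\end{proof}

The next lemma is a simple variant of the regular stratifications of Kurdyka and Paw\l ucki \cite{KP}.

\begin{lemma}\label{lem:flat}
Let $Y$ range over a subanalytic family of compact subsets of $\RR^d$ of dimension at most $k$, where $k\geq1$, and let $K\geq1$. There is a compact set $Y'\subset Y$ of dimension less than $k$, depending subanalytically on $(Y,K)$, such that $Y\setminus Y'$ is a $C^2$ manifold of dimension $k$ (or is empty), and
\[
\zeta+(T_\zeta Y\cap B_K)\subset Y+B_{1/2}\qquad\text{whenever $\zeta\in Y$ and $\dist(\zeta,Y')>2d^3K^2$.}
\]
\end{lemma}

\begin{proof}
Decompose $Y$ into $C^2$ cells. Divide the $k$-dimensional cells according to which Pl\"ucker coordinate of the tangent space is largest in absolute value, and decompose again with the corresponding $k$ coordinates placed first. Apart from cells of smaller dimension, $Y$ is then a disjoint union of graphs of $C^2$ maps $F:O\to\RR^{d-k}$, with $O\subset\RR^k$ open and all first partial derivatives bounded by $1$. Put $\eta=(dK)^{-2}$. After a further decomposition, each second partial derivative of each component of $F$ takes its values in just one of $(-\infty,-\eta)$, $[-\eta,\eta]$ and $(\eta,\infty)$. Let $Y'$ be the closure of the union of the frontiers of these graphs and the cells of smaller dimension. All of this can be done uniformly in the parameters.

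Let $\zeta=(a,F(a))$ satisfy $\dist(\zeta,Y')>2d/\eta$. Then $a+B_{2/\eta}\subset O$, since otherwise a shortest segment from $a$ to $\partial O$ would lift to a path of length at most $2d/\eta$ from $\zeta$ to the frontier of the graph. The first derivatives are bounded by $1$ on this ball, so the second derivatives must take their values in $[-\eta,\eta]$. Taylor's formula now gives the inclusion.
\end{proof}

From now on, \df{definable} means definable in the structure $\RR_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}.

\begin{lemma}\label{lem:volume}
\begin{enumerate}
\item The volume of the members of a subanalytic family of bounded sets is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions of the parameters. In particular, it is definable.
\item If $F(x,z)$ is a bounded definable function, $(x_n)$ is a sequence and $\U$ is an ultrafilter on the natural numbers, then $z\mapsto\lim_\U F(x_n,z)$ is definable.
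\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 is due to Comte, Lion and Rolin \cite{CLR}; see also Cluckers and Miller \cite[Theorem 1.3]{CM}. By the theorem of Marker and Steinhorn \cite{MS}, the set of all $(z,t)$ such that $F(x_n,z)<t$ for $\U$-almost all $n$ is definable. This gives statement 2.
\end{proof}

\section{Consequences of the Theorem on Lifshitz Exponents}\label{s:cor}

In this section the notation is that of Theorem \ref{thm:main}. The first corollary is the stable form of Klopp's criterion.

\begin{corollary}
We have
\[
\frac12\left(\frac d2-\beta\right)\leq\frac d2-\alpha_+\leq\frac d2-\alpha_-\leq\frac d2-\beta.
\]
In every dimension, each of the two outer inequalities is an equality for some lattice model with $\beta<d/2$.
\end{corollary}

\begin{proof}
This restates the bounds $\beta\leq\alpha_-\leq\alpha_+\leq(2\beta+d)/4$ and the cases of equality.
\end{proof}

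The second corollary measures how closely the periodic operator determines the exponents.

\begin{corollary}
We have
\[
\frac{d+3}{2d+2}\,\kappa\leq\alpha_-\leq\alpha_+\leq\kappa
\qquad\text{and}\qquad
\kappa-\alpha_-\leq\min\left\{\frac{d-2\beta}{8},\frac{(d-1)\beta}{4}\right\}.
\]
\end{corollary}

\begin{proof}
For the first statement, substitute $\beta\geq2\kappa/(d+1)$ into $\alpha_-\geq(\beta+\kappa)/2$. For the second, substitute the two upper bounds on $\kappa$ into $\kappa-\alpha_-\leq(\kappa-\beta)/2$.
\end{proof}

\section{The Square Root Law for Inscribed Ellipsoids}\label{s:sqrt}

In this section we prove Theorem \ref{thm:sqrt}. For $S\in\F$ and an ellipsoid $G$ centered at $0$, define the compact set
\[
Z(G)=\{\xi:\xi+G\subset S\}.
\]
The point of the proof is that $G$ can be enlarged at nearly the same rate at which $Z(G)$ shrinks. On a $k$-dimensional set, fixing the tangent space within $1/K$ costs a factor $K^k$, and stretching $G$ by $K$ along that space gains the same factor.

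\begin{lemma}\label{lem:grow}
There exists $C_0$, depending only on $\F$ and $\eps$, with the following property. If $|Z(G)|\geq C_0|G|$, then there are $t\geq2$ and an ellipsoid $G'$ centered at $0$ such that
\[
|G'|=t|G|\quad\text{and}\quad|Z(G')|\geq t^{-1-\eps}|Z(G)|.
\]
\end{lemma}

\begin{proof}
The statement is invariant under invertible linear maps. After enlarging $\F$ to include the images of its members under such maps, we may assume that $G=B_1$. Write $Z=Z(B_1)$.

We will choose constants $K_d,\ldots,K_1$ in that order. Let $Y_d=Z$, and let $Y_{k-1}$ be the set obtained from $Y_k$ and $K_k$ by Lemma \ref{lem:flat}. Put
\[
Y_k^\circ=\{\zeta\in Y_k:\dist(\zeta,Y_{k-1})>2d^3K_k^2\},\qquad R_k=\sum_{i>k}2d^3K_i^2.
\]
These sets form subanalytic families in which the $K_i$ are parameters. Therefore the constants $c$ and $C$ below do not depend on the $K_i$.

By descending induction on $k$, each point of $Z$ lies either in $Y_k^\circ+B_{R_k}$ for some $k\geq1$ or in $Y_0+B_{R_0}$. The set $Y_0$ has at most $C$ points. So once the $K_i$ are fixed, we may choose $C_0$ so that $|Y_0+B_{R_0}|\leq|Z|/2$. Then $|Y_k^\circ+B_{R_k}|\geq|Z|/(2d)$ for some $k\geq1$. Covering $B_{R_k}$ by balls of radius $1/4$ gives
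\[
|Y_k^\circ+B_{1/4}|\geq c(1+R_k)^{-d}|Z|.
\]

Write $K=K_k$, and identify each $k$-dimensional subspace with its orthogonal projection. The spaces $T_\zeta Y_k$ with $\zeta\in Y_k^\circ$ form a bounded subanalytic set of dimension at most $k$. By Lemma \ref{lem:cover}, this set is a union of $CK^k$ sets of diameter at most $1/(8K)$ in the operator norm. Hence there are a $k$-dimensional subspace $T$ and a set $Y^*\subset Y_k^\circ$ such that $T_\zeta Y_k$ is within $1/(8K)$ of $T$ for all $\zeta\in Y^*$, and
\begin{equation}\label{eq:Ystar}
|Y^*+B_{1/4}|\geq c(1+R_k)^{-d}K^{-k}|Z|.
\end{equation}

Let $G'$ have semiaxes $K$ along $T$ and $1/8$ along $T^\perp$, so that $t=8^{k-d}K^k$. For each $\zeta\in Y^*$,
\[
\zeta+B_{1/4}+G'\subset\zeta+(T_\zeta Y_k\cap B_K)+B_{1/2}\subset Y_k+B_1\subset S.
\]
Thus $Y^*+B_{1/4}\subset Z(G')$. Since $R_k$ involves only $K_{k+1},\ldots,K_d$, we can choose each $K_k$ so large that $t\geq2$ and the right side of \eqref{eq:Ystar} is at least $t^{-1-\eps}|Z|$.
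\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
We may assume that $|Z|>0$. Note that $Z\subset Z(G)$. Apply Lemma \ref{lem:grow} for as long as its hypothesis holds. Each ellipsoid obtained has a translate in the bounded set $S$, and the volume at least doubles at each step, so the process stops. The final ellipsoid $G'$ has volume $t|G|$ for some $t\geq1$, and
\[
t^{-1-\eps}|Z|\leq|Z(G')|<C_0t|G|.
\]
Hence $t\geq\max\{1,|Z|/(C_0|G|)\}^{1/(2+\eps)}$. The theorem follows, since $\El(S)\geq t|G|$ and $1/(2+\eps)\geq1/2-\eps$.
\end{proof}

\begin{corollary}\label{cor:volume}
Suppose in addition that the members of $\F$ lie in a fixed bounded set. For each $\eps>0$ there exists $c>0$ such that $\El(S)\geq c|S|^{(d+1)/2+\eps}$ for all $S\in\F$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cover}, $|Z(B_r)|\geq|S|/2$ for $r=c|S|$. Apply Theorem \ref{thm:sqrt} with $G=B_r$ and a smaller value of $\eps$.
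\end{proof}

\section{Bernstein's Inequality for Subanalytic Sets}\label{s:bernstein}

In this section we prove Theorem \ref{thm:bernstein}. Fix $\F$, $p$ and $\eps$ as in its statement, and write $\Lambda=\Lambda_p$ and $\sigma=1/2-1/p$. The function $\Lambda$ is monotone, and
\begin{equation}\label{eq:Lambda}
\Lambda(LS)=|\det L|\,\Lambda(S),\qquad\Lambda(S_1\cup S_2)\leq2^{1/\sigma}\max\{\Lambda(S_1),\Lambda(S_2)\},
\end{equation}
where $L$ is any invertible affine map.

We use the following form of the theorems of Bourgain and Demeter (\cite[Theorem 1.1]{BD1} and \cite[Theorem 1.2]{BD2}). Let $Q$ be a nondegenerate quadratic form on $\RR^\rho$, and suppose that $2\leq p\leq2(\rho+2)/\rho$. For $0<\eta<1$, the set $\{(X,Z):|X|\leq2,\ |Z-Q(X)|\leq\eta\}$ has a finite partition into sets $\vartheta$ of diameter at most $C\eta^{1/2}$ such that
\begin{equation}\label{eq:BD}
\|f\|_p\leq C_{\eps'}\,\eta^{-\rho\sigma/4-\eps'}\Big(\sum_\vartheta\|f_\vartheta\|_p^2\Big)^{1/2}
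\end{equation}
for all $\eps'>0$ and all $f$ with Fourier support in that set. Here $\widehat{f_\vartheta}=1_\vartheta\widehat f$. (Their exponent is $-\iota\sigma/2$, where $\iota\leq\rho/2$ is the smaller of the numbers of positive and negative eigenvalues of $Q$.) By Fubini's theorem and Minkowski's inequality, \eqref{eq:BD} also holds for the products of these sets with a Euclidean space. Our value of $p$ is admissible whenever $\rho\leq d-1$.

For $S\in\F$ and a box $\tau$, define
\[
R(S,\tau)=\frac{\Lambda(S\cap\tau)}{|\tau|^\eps\,|S\cap2\tau|^{1/2}},
\]
with the value $0$ when $|S\cap2\tau|=0$.

\begin{proposition}\label{prop:step}
There exists $c_0>0$ such that if $S\in\F$ and $|S\cap2\tau|\leq c_0|\tau|$, then there is a box $\tau'$ with $|\tau'|\leq|\tau|/2$ and $R(S,\tau)\leq R(S,\tau')$.
\end{proposition}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
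Bernstein's inequality gives $R(S,\tau)\leq C|\tau|^{1/2-\eps}$ for every box $\tau$. Start with a fixed box $\tau_0$ containing all members of $\F$, and apply the proposition repeatedly. If this can be continued forever, then $R(S,\tau_0)=0$, so $\Lambda(S)=0$. Otherwise we reach a box $\tau$ with $|S\cap2\tau|>c_0|\tau|$. Mapping $\tau$ affinely onto $I$ and using Lemma \ref{lem:cover} shows that $\El(S)\geq c|\tau|$. Therefore
\[
\Lambda(S)|S|^{-1/2}=|\tau_0|^\eps R(S,\tau_0)\leq CR(S,\tau)\leq C\El(S)^{1/2-\eps}.\qedhere
\]
\end{proof}

The rest of the section proves Proposition \ref{prop:step} by contradiction. By \eqref{eq:Lambda}, its statement is affinely invariant. So if it fails, there are sets $S_n\subset2I$, all belonging to one subanalytic family, such that $|S_n|\to0$ and
\begin{equation}\label{eq:fail}
R(S_n,I)>R(S_n,\tau)\qquad\text{for every box $\tau$ with $2\tau\subset2I$ and $|\tau|\leq1$.}
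\end{equation}
In particular, $|S_n\cap I|>0$. Fix a nonprincipal ultrafilter $\U$, and define
\[
Y=\{\xi:\lim_\U\dist(\xi,S_n\cap I)=0\},\qquad\nu(A)=\lim_\U\frac{|S_n\cap A|}{|S_n|}.
\]
Then $\nu$ is a finitely additive probability measure on the Borel sets. By Lemma \ref{lem:volume}, $Y$ is a compact definable subset of $I$, and $\nu(A)$ is a definable function of the parameters when $A$ ranges over a subanalytic family.

By compactness, each neighborhood of $Y$ contains $S_n\cap I$ for $\U$-almost all $n$. Likewise, for each $r>0$ we have $Y\subset S_n+B_r$ for $\U$-almost all $n$. Lemma \ref{lem:cover} therefore gives $|Y|=0$, so $\dim Y<d$.

\begin{definition}
A compact set $A\subset I$ is \df{reducible} if for every $b>0$ there exist a bounded open set $U\supset A$ and finitely many pairs $(\tau,m)$ such that
\begin{equation}\label{eq:reducible}
\Lambda(S\cap U)\leq b\max_{(\tau,m)}\frac{\Lambda(S\cap\tau)}{|\tau|^\eps\,m^{1/2}}\qquad\text{for all measurable $S$.}
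\end{equation}
Here each $\tau$ is required to be a box with $2\tau\subset2I$ and $|\tau|\leq1$, and $m$ is required to be a real number with $m>\nu(2\tau)$.
\end{definition}

Compact subsets of reducible sets are reducible, and so are finite unions of reducible sets, by \eqref{eq:Lambda}.

\begin{lemma}\label{lem:generic}
Let $M\subset I$ be a definable $C^3$ cell of dimension $k$, where $1\leq k<d$. Outside a definable subset of dimension less than $k$, every point of $M$ has a reducible compact neighborhood in $M$.
\end{lemma}

\begin{proof}
After a permutation of the coordinates, $M$ is a graph over an open set $O\subset\RR^k$. Write $\xi=(\zeta,z,z')\in\RR^k\times\RR\times\RR^{d-k-1}$, so that $z=\phi(\zeta)$ on $M$ for a definable $C^3$ function $\phi$. For $\zeta\in O$, let $P_\zeta=\zeta+\ker\phi''(\zeta)$.

\emph{Step 1: a normal form.} Work near a point around which $\phi''$ has constant rank $\rho$. Some principal $\rho\times\rho$ minor is nonzero, so we may write $\zeta=(u,w)\in\RR^\rho\times\RR^{k-\rho}$ with $\phi_{uu}$ invertible. Put $s=\phi_u$. Then $(s,w)$ are local coordinates, which we let range over a product of balls. The function $\psi(s,w)=\phi-s\cdot u$ is $C^3$ and satisfies
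\[
\psi_s=-u,\qquad\psi_{ss}=-\phi_{uu}^{-1},\qquad\psi_{ww}=\phi_{ww}-\phi_{wu}\phi_{uu}^{-1}\phi_{uw}=0.
\]
Thus $\psi$ is affine in $w$. The level set $\{s=s(\zeta_1)\}$ is therefore the part of the affine space $\{u+\psi_s(s(\zeta_1),w)=0\}$ that lies in the chart, and this affine space is $P_{\zeta_1}$.

\emph{Step 2: the exceptional set.} Let $O_0$ be the union of all open balls $V\subset O$ on which $\phi''$ has some constant rank $\rho$ and for which there exists $C$ such that
\begin{equation}\label{eq:slab}
\nu\left(\{\xi:\zeta\in V,\ \dist(\zeta,P_{\zeta_1})\leq r\}\right)\leq Cr^\rho\qquad\text{for all $\zeta_1\in V$ and $r>0$.}
\end{equation}
The set $O_0$ is definable. We claim that it is dense in $O$, so that $\dim(O\setminus O_0)<k$.

Every nonempty open subset of $O$ contains a ball $V_0$ whose double lies in a chart from Step 1 on which $s$ is Lipschitz. If $\rho=0$, then \eqref{eq:slab} is trivial. Otherwise, the Vitali covering lemma, for which finite additivity suffices, shows that
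\[
\left\{s_1\in\RR^\rho:\nu(\{\xi:\zeta\in V_0,\ |s(\zeta)-s_1|\leq r\})>Nr^\rho\text{ for some }r>0\right\}
\]
has outer measure at most $C/N$. For $\zeta,\zeta_1\in V_0$ and $r$ less than the radius of $V_0$, the inequality $\dist(\zeta,P_{\zeta_1})\leq r$ implies that $|s(\zeta)-s(\zeta_1)|\leq Cr$. Since $s$ is a submersion, the inequality in \eqref{eq:slab}, with $V_0$ in place of $V$ and a large constant, holds for all $r>0$ on a set of $\zeta_1\in V_0$ of positive measure. This set is definable, so it contains a ball $V$. The claim follows.

\emph{Step 3: decoupling.} Let $\xi_0=(\zeta_0,z_0,z'_0)\in M$ with $\zeta_0=(u_0,w_0)\in O_0$, and fix a ball $V\ni\zeta_0$ satisfying \eqref{eq:slab}. We use the iteration of Pramanik and Seeger \cite{PS}. Let $J$ be the value of $\psi_{ss}$ at $\zeta_0$. For small $\eta>0$, let $D$ be the open ball of radius $\eta$ about $\xi_0$, and let $\Sigma$ be the set of values of $s$ on $D$. For $s_1\in\Sigma$, $0<r\leq1$ and $0<\delta\leq\eta r^2$, put
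\[
\Gamma(s_1,r)=\{\xi\in D:|s-s_1|\leq r,\ |z-\phi(\zeta)|<\delta\}
\]
and
\[
X=-J^{-1}\left(u+\psi_s(s_1,w)\right),\qquad Z=z-s_1\cdot u-\psi(s_1,w).
\]
By Step 1, $(X,w,Z,z')$ are affine coordinates on $\RR^d$, with distortion bounded independently of $s_1$ and $\eta$. Since $u=-\psi_s(s,w)$, we have
\[
Z=z-\phi(\zeta)+\psi(s,w)-\psi(s_1,w)-(s-s_1)\cdot\psi_s(s,w).
\]
Also $\psi_{ss}=J+O(\eta)$ at all the points involved. So Taylor's formula shows that on $\Gamma(s_1,r)$,
\begin{equation}\label{eq:taylor}
X=s-s_1+O(\eta r),\qquad Z=-\tfrac12JX\cdot X+O(\eta r^2).
\end{equation}

Hence $(X/r,Z/r^2)$ lies within $C\eta$ of a fixed nondegenerate quadric, and we may apply \eqref{eq:BD}. By \eqref{eq:taylor}, each nonempty piece into which it divides $\Gamma(s_1,r)$ lies in $\Gamma(s_2,qr)$ for some $s_2\in\Sigma$, where $q=C\eta^{1/2}$. Use the definition of $\Lambda$ on each piece, and then the orthogonality of the pieces in $L^2$. If $\eta$ is fixed small enough to absorb the constants, we get
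\[
\Lambda(S\cap\Gamma(s_1,r))\leq q^{-\rho/2-\eps}\max_{s_2}\Lambda(S\cap\Gamma(s_2,qr))
\]
for all measurable $S$, where $s_2$ ranges over a finite set independent of $S$. When $\rho=0$ this inequality is trivial.

Now let $r=q^l$ for a large integer $l$, and let $\delta=\eta r^2$. The set
\[
U=\Gamma(s(\zeta_0),1)=\{\xi\in D:|z-\phi(\zeta)|<\delta\}
\]
is open and contains $M\cap D$. Applying the last inequality $l$ times gives
\begin{equation}\label{eq:iterated}
\Lambda(S\cap U)\leq r^{-\rho/2-\eps}\max_{s_1}\Lambda(S\cap\Gamma(s_1,r)),
\end{equation}
with $s_1$ in a finite subset of $\Sigma$. By \eqref{eq:taylor}, $\Gamma(s_1,r)$ lies in the box
\[
\tau=\{|X|_\infty\leq Cr,\ |Z|\leq Cr^2,\ |w-w_0|_\infty\leq\eta,\ |z'-z'_0|_\infty\leq\eta\},
\]
and $|\tau|\leq Cr^2$. When $r\leq\eta$, the box $2\tau$ lies within $C\eta$ of $\xi_0$. If $\eta$ was chosen small, then $2\tau\subset2I$. Moreover, the projection of $2\tau$ to $\RR^k$ lies in $V$ and within $Cr$ of $\{X=0\}$, which is $P_{\zeta_1}$ for some $\zeta_1\in V$. By \eqref{eq:slab}, we may take $m=Cr^\rho>\nu(2\tau)$. Then
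\[
r^{-\rho/2-\eps}\leq Cr^\eps|\tau|^{-\eps}m^{-1/2}.
\]
So \eqref{eq:iterated} gives \eqref{eq:reducible} for any prescribed $b$ once $l$ is large. Every compact subset of $M\cap D$ is therefore reducible.
\end{proof}

\begin{lemma}\label{lem:reducible}
Every compact definable set $A\subset I$ of dimension less than $d$ is reducible.
\end{lemma}

\begin{proof}
We use induction on $k=\dim A$. A point is reducible, as one sees by taking $m=2$ and a sufficiently small cube around it. This settles the case $k=0$.

Let $k\geq1$, and decompose $A$ into $C^3$ cells. Let $A'$ be the closure of the union of the cells of dimension less than $k$, the frontiers of the other cells, and their exceptional sets from Lemma \ref{lem:generic}. Then $\dim A'<k$, and each point of $A\setminus A'$ has a reducible compact neighborhood in $A$. Given $b$, the induction hypothesis provides an open set $U_1\supset A'$ satisfying \eqref{eq:reducible} with $2^{-1/\sigma}b$ in place of $b$. The compact set $A\setminus U_1$ is covered by finitely many reducible sets, so it has a neighborhood $U_2$ with the same property. By \eqref{eq:Lambda}, the set $U_1\cup U_2$ satisfies \eqref{eq:reducible}.
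\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Apply Lemma \ref{lem:reducible} to $Y$, with $b=1$. For $\U$-almost all $n$ we have $S_n\cap I\subset U$, and $|S_n\cap2\tau|\leq m|S_n|$ for each of the finitely many pairs $(\tau,m)$. Since $|I|\geq1$, inequality \eqref{eq:reducible} gives $R(S_n,I)\leq\max_\tau R(S_n,\tau)$. This contradicts \eqref{eq:fail}.
\end{proof}

\section{The Density of States at a Band Edge}\label{s:edge}

This section relates $\N(E)$ to the geometry of $\Omega_E$. The use of Floquet trial states and periodic approximations follows \cite{K,KW}. The arguments apply to both models; in the lattice model the fibers are one-dimensional and the cell $[0,1)^d$ is a single site.

We begin with some consequences of Floquet theory and analytic perturbation theory \cite{RS}. By (H2), $h$ is continuous. Each zero of $h$ is the center of a small ball on which the spectral subspace of $H_0(\theta)$ for a fixed small interval about $0$ has an orthonormal basis that is analytic in $\theta$. In this basis $H_0(\theta)$ is an analytic Hermitian matrix $M(\theta)\geq0$ with least eigenvalue $h(\theta)$. For small $E$, finitely many such balls, with their radii halved, cover $\Omega_E$. So the sets $\Omega_E$ form a subanalytic family.

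Let $e$ be a unit eigenvector of $M(\theta)$ for $h(\theta)$. The function $y\mapsto\langle M(\theta+y)e,e\rangle$ is nonnegative and has bounded second derivatives. Adding its values at $y$ and $-y$ shows that
\begin{equation}\label{eq:quadratic}
h(\theta+y)\leq2h(\theta)+C|y|^2
\end{equation}
whenever $h(\theta)$ and $y$ are small. In particular, $\Omega_E$ has nonempty interior.

A positive subanalytic function of $E$ is asymptotic to a constant times a rational power of $E$. This fact and Lemma \ref{lem:volume} give \eqref{eq:exponents}. The operator $H_0$ has no eigenvalues, by Thomas's theorem in the continuous model \cite[Section XIII.16]{RS}. So $|\Omega_0|=0$, and hence $0<\beta\leq\kappa$.

By unique continuation, the form of $\sum_\gamma v_\gamma$ is positive definite on $\ker H_0(\theta)$. By continuity and compactness, there exists $\mu>0$ such that for small $E$,
\begin{equation}\label{eq:mean}
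\EE\,V_\omega\geq\mu\quad\text{as a form on the range of $1_{[0,E]}(H_0(\theta))$, for every $\theta$.}
\end{equation}

For a large integer $L$, let $H_\omega^L$ be the operator on the torus of side $L$ formed from the variables $\omega_\gamma$ with $\gamma\in[-L/2,L/2)^d$. Let $n_L$ be the number of negative eigenvalues of $H_0^L$. By (H2) and continuity in $t$, the operator $H_0^L+\sum_\gamma v_\gamma$ has $n_L$ eigenvalues in $(-\infty,-g]$. The min-max principle now shows that
\begin{equation}\label{eq:gap}
\spec H_\omega^L\cap(-g,\lambda_\omega)=\emptyset,
\end{equation}
where $\lambda_\omega\geq0$ is the infimum of $\langle H_\omega^Lf,f\rangle$ over the unit vectors in the range of $1_{[0,\infty)}(H_0^L)$. Compactly supported approximate eigenfunctions of $H_\omega$ can be placed on a large torus, so $H_\omega$ has no spectrum in $(-g,0)$ either.

\begin{proposition}\label{prop:lower}
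We have $\N(E)\geq\exp(-E^{-\kappa-\eps})$ for every $\eps>0$ and all sufficiently small $E$.
\end{proposition}

\begin{proof}
Choose an ellipsoid $\theta_E+AB_1\subset\Omega_E$ with $|\det A|\asymp E^\kappa$. After shrinking it by a constant factor, we may assume that $\|A\|\leq1$ and that it lies in one of the balls above. Choose subanalytically a unit eigenvector of $M(\theta)$ for $h(\theta)$, and let $\varphi_\theta$ be the corresponding periodic eigenfunction.

Fix an integer $N>d+1/\eps$, and write $\theta(y)=\theta_E+Ay$. By Lemma \ref{lem:smooth}, after passing to a smaller homothetic ellipsoid of comparable volume, we may assume that $y\mapsto\varphi_{\theta(y)}$ has $C^N$ norm at most $C$ on $B_1$. Fix a nonzero smooth function $\psi$ supported in the interior of $B_1$, and define
\[
f(x)=\int\psi(y)e^{i\theta(y)\cdot x}\varphi_{\theta(y)}(x)\,dy.
\]
The unitarity of the Floquet transform gives the first two statements below, and integration by parts gives the third:
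\[
\|f\|^2\asymp|\det A|^{-1},\qquad\|H_0f\|\leq E\|f\|,\qquad\|\chi_\gamma f\|\leq C(1+|A^T\gamma|)^{-N}.
\]
Since $\|A\|\leq1$, for $R\geq1$ there are at most $CR^d/|\det A|$ points $\gamma\in\ZZ^d$ with $|A^T\gamma|\leq R$.

Let $\mathcal E$ be the event that $\omega_\gamma\leq E$ whenever $|A^T\gamma|\leq E^{-\eps}$. By (H1),
\[
\PP(\mathcal E)\geq\exp\left(-CE^{-\kappa-(d+1)\eps}\right).
\]
On $\mathcal E$ we have $\|V_\omega f\|\leq C(E+E^{\eps(N-d/2)})\|f\|$, so $\|H_\omega f\|\leq C_1E\|f\|$ for a constant $C_1$. Put $P_\omega=1_{[0,2C_1E]}(H_\omega)$. As there is no spectrum in $(-g,0)$, it follows that $\|P_\omega f\|^2\geq\frac34\|f\|^2$ on $\mathcal E$.

On the other hand, $\|P_\omega f\|\leq\sum_\gamma\|P_\omega\chi_\gamma\|_{\mathrm{HS}}\|\chi_\gamma f\|$. Minkowski's inequality and stationarity give
\[
\EE\|P_\omega f\|^2\leq\N(2C_1E)\Big(\sum_\gamma\|\chi_\gamma f\|\Big)^2\leq C\N(2C_1E)|\det A|^{-2}.
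\]
Thus $\N(2C_1E)\geq cE^\kappa\PP(\mathcal E)$. This proves the proposition, since $\eps$ is arbitrary.
\end{proof}

For the opposite bound we need two concentration inequalities. The matrix Chernoff inequality \cite[Theorem 1.1]{Tr} concerns independent nonnegative $n\times n$ matrices $X_i$ of norm at most $R$ with $\sum_i\EE X_i\geq\mu$. It says that the least eigenvalue of $\sum_iX_i$ exceeds $\mu/2$ with probability at least $1-ne^{-\mu/(8R)}$. Talagrand's inequality \cite[Theorem 6.6]{Ta} concerns a convex or concave function of independent variables in $[0,1]$ with Euclidean Lipschitz constant $\ell$. It says that the function differs from its median by $t$ or more with probability at most $4e^{-t^2/(16\ell^2)}$.

\begin{proposition}\label{prop:upper}
Let $p\in(2,\infty)$ and $a>0$. If $\Lambda_p(\Omega_E)\leq CE^a$ for small $E$, then $\alpha_-\geq a$.
\end{proposition}

\begin{proof}
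Let $L=\lceil E^{-a-2}\rceil$ and $P=1_{[0,E]}(H_0^L)$. The rank of $P$ is at most $CL^d$.

\emph{Step 1: states of low energy are spread out.} Let $f$ be a unit vector in the range of $P$. The restriction of $f(\gamma+\cdot)$ to the unit cell has the form $\sum_\theta e^{i\theta\cdot\gamma}c_\theta$. Here the $c_\theta$ are functions on the cell, and $\theta$ ranges over the points of $(2\pi/L)\ZZ^d\cap[-\pi,\pi)^d$ with $h(\theta)\leq E$. Fix a Schwartz function $\psi$ with Fourier support in $B_1$ and $|\psi|\geq1$ on $I$, and put
\[
F(y)=\psi(y/L)\sum_\theta e^{i\theta\cdot y}c_\theta\qquad(y\in\RR^d).
\]
Then $\|F\|_2\leq C$, and $F$ has Fourier support in $\Omega_{3E}$ by \eqref{eq:quadratic}. By Minkowski's inequality, the inequality defining $\Lambda_p$ holds for functions with values in a Hilbert space. Also $\sum_\gamma\|F(\gamma)\|^p\leq C\|F\|_p^p$, because $F$ is its own convolution with a fixed Schwartz function. Therefore the numbers $m_f(\gamma)=\langle v_\gamma f,f\rangle$ satisfy
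\begin{equation}\label{eq:moments}
\sum_\gamma m_f(\gamma)\leq C,\qquad\sum_\gamma m_f(\gamma)^{p/2}\leq CE^{a(p/2-1)}.
\end{equation}

\emph{Step 2: the potential is positive on these states.} For a constant $K$, define
\[
\Phi_0(\omega)=\inf_f\sum_\gamma\omega_\gamma m_f(\gamma),\qquad
\Phi(\omega)=\inf_f\sum_\gamma\omega_\gamma\min\{m_f(\gamma),KE^a\},
\]
where $f$ ranges over the unit vectors in the range of $P$. By \eqref{eq:moments}, $0\leq\Phi_0-\Phi\leq CK^{1-p/2}$. Fix $K$ so that this is at most $\mu/4$.

Now $\Phi_0$ is the least eigenvalue of $\sum_\gamma\omega_\gamma Pv_\gamma P$ on the range of $P$, and each summand has norm at most $CE^{a(1-2/p)}$ by \eqref{eq:moments}. So \eqref{eq:mean} and the matrix Chernoff inequality show that $\PP(\Phi_0>\mu/2)\to1$ as $E\to0$. Hence the median of $\Phi$ is at least $\mu/4$. The function $\Phi$ is concave, and its Lipschitz constant is at most $(CKE^a)^{1/2}$ by \eqref{eq:moments}. Talagrand's inequality gives
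\begin{equation}\label{eq:bad}
\PP(\Phi_0\leq\mu/8)\leq\PP(\Phi\leq\mu/8)\leq4\exp(-cE^{-a}).
\end{equation}

\emph{Step 3: a gap on the torus.} Suppose that $\Phi_0>\mu/8$. Let $f$ be in the range of $1_{[0,\infty)}(H_0^L)$, and put $f'=f-Pf$. Then
\[
E\|f'\|^2\leq\langle H_0^Lf,f\rangle,\qquad
\frac\mu8\|Pf\|^2\leq\langle V_\omega Pf,Pf\rangle\leq2\langle V_\omega f,f\rangle+C\|f'\|^2.
\]
So $\lambda_\omega\geq2\lambda$, where $\lambda=cE$. By \eqref{eq:gap}, the resolvent $R_z=(H_\omega^L-z)^{-1}$ has norm at most $1/\lambda$ for $z\in[0,\lambda]$.

\emph{Step 4: return to the whole space.} Continue to suppose that $\Phi_0>\mu/8$. Let $\psi_L$ be a smooth cutoff with uniformly bounded derivatives that equals $1$ on $[-L/4,L/4]^d$ and is supported in $[-L/3,L/3]^d$. For $z\in[0,\lambda]$,
\[
\chi_0=(H_\omega-z)\psi_LR_z\chi_0-[H_0,\psi_L]R_z\chi_0.
\]
By the Combes--Thomas estimate \cite{CT}, the last term has norm at most $\delta=C\lambda^{-1}e^{-c\lambda L}$. Divide $[0,\lambda]$ into $n=\lceil1/\delta\rceil$ equal intervals $J$. Taking $z\in J$ gives $\|1_J(H_\omega)\chi_0\|\leq1/n+\delta$. Summing the squares, we get
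\[
\|1_{[0,\lambda]}(H_\omega)\chi_0\|^2\leq8\delta.
\]

For every $\omega$, the trace norm of $1_{[0,\lambda]}(H_\omega)\chi_0$ is at most $C$. This is clear in the lattice model. In the continuous model it follows from the Gaussian bound on the heat kernel, which shows that $e^{-H_\omega/2}(1+|x|)^{-d}$ and $(1+|x|)^de^{-H_\omega/2}\chi_0$ have bounded Hilbert--Schmidt norms. The square of the Hilbert--Schmidt norm is at most the product of the operator norm and the trace norm. Together with \eqref{eq:bad}, this yields
\[
\N(\lambda)\leq C\delta^{1/2}+C\exp(-cE^{-a})\leq C\exp(-cE^{-a}).\qedhere
\]
\end{proof}

\section{Proof of the Main Inequalities}\label{s:proof}

This section assembles the preceding results.

\begin{proof}[Proof of the Inequalities in Theorem \ref{thm:main}]
We have already seen that $0<\beta\leq\kappa$. By Theorem \ref{thm:bernstein} and \eqref{eq:exponents}, the hypothesis of Proposition \ref{prop:upper} holds with $p=2(d+1)/(d-1)$ and every $a\in(0,(\beta+\kappa)/2)$. Hence $\alpha_-\geq(\beta+\kappa)/2$. In particular $\N(E)\to0$, and then Proposition \ref{prop:lower} gives $\alpha_+\leq\kappa$.

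Put $Z=\Omega_E\cap[-\pi,\pi]^d$ and $G=B_{\sqrt E}$. By periodicity $|Z|\asymp|\Omega_E|$, and by \eqref{eq:quadratic} we have $Z+G\subset\Omega_{CE}$ for small $E$. Theorem \ref{thm:sqrt} shows that
\[
\kappa\leq\left(\frac12-\eps\right)\beta+\left(\frac12+\eps\right)\frac d2
\]
for all small $\eps>0$, so $\kappa\leq(2\beta+d)/4$. Finally, Corollary \ref{cor:volume} applied to the sets $\Omega_E$ gives $\kappa\leq(d+1)\beta/2$.
\end{proof}

\section{Extremal Examples}\label{s:examples}

This section completes the proof of Theorem \ref{thm:main} by exhibiting the cases of equality. The examples are lattice models with symbol $h$ and any law satisfying (H1). We make no claim that the same band functions occur for operators of the form $-\Delta+W$.

First let $h=\sum_{i=1}^d(1-\cos\theta_i)^m$. The set $\Omega_E$ lies between two cubes whose sides have order $E^{1/(2m)}$. So $\beta=\kappa=d/(2m)$, and therefore $\alpha_-=\alpha_+=\beta$. The case $m=1$ also attains the upper bound at $\beta=d/2$.

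Next let $1\leq k\leq d-1$ and $m\geq1$, and put
\[
h(\theta)=\Big(\sum_{i=1}^{k+1}\cos\theta_i-k-\frac12\Big)^{2m}+\sum_{i=k+2}^d(1-\cos\theta_i).
\]
Let $\Sigma\subset[-4,4]^{k+1}$ be the zero set of the first term. Each $\cos\theta_i$ is at least $1/2$ on $\Sigma$, so $\Sigma$ is a compact smooth hypersurface with positive curvature. Write $\delta=E^{1/(2m)}$. The set $\Omega_E$ is contained in $(\Sigma+B_{C\delta})\times B_{C\sqrt E}$, and it contains a set of the same form with smaller constants. Thus
\[
\beta=\frac1{2m}+\frac{d-k-1}{2}.
\]

Take $p=2(k+2)/k$, so that $1/2-1/p=1/(k+2)$. The Stein--Tomas theorem \cite[Chapter IX]{St} gives $\|f\|_p\leq C\delta^{1/2}\|f\|_2$ for functions on $\RR^{k+1}$ with Fourier support in $\Sigma+B_{C\delta}$. In other words, this set has Bernstein constant at most $C\delta^{(k+2)/2}$. By Minkowski's inequality, $\Lambda_p(S_1\times S_2)\leq\Lambda_p(S_1)\Lambda_p(S_2)$. So Proposition \ref{prop:upper} shows that
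\[
\alpha_-\geq\frac{k+2}{4m}+\frac{d-k-1}{2}.
\]
When $m=1$, we have $\beta=(d-k)/2$ and the right side is $(2\beta+d)/4$. When $k=d-1$, we have $\beta=1/(2m)$ and the right side is $(d+1)\beta/2$. In both cases the inequalities already proved force equality, which finishes the proof of Theorem \ref{thm:main}.

These values of $\beta$ accumulate at $0$, and they include the corner $\beta=1/2$ and the endpoint $\beta=d/2$ of the upper bound. Hence that bound is the least concave function of $\beta\in(0,d/2]$ that dominates $\alpha_+$ for all the operators considered here.

\end{document}
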